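\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CYC}{\mathrm{CYCLE}}
\newcommand{\COV}{\mathrm{COVER}}
\newcommand{\core}{\mathit{core}}
\newcommand{\len}{\mathit{len}}
\newcommand{\req}{\mathit{req}}
\newcommand{\grant}{\mathit{grant}}
\newcommand{\win}{w_{in}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\X}{\mathsf{X}}

\begin{document}
\title{When Is Coverage as Cheap as Model Checking?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A model checker that answers ``yes'' does not say which states its answer
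depends on. \emph{Coverage} finds these states by mutating one state at a
time. Checking the mutants separately takes quadratic time, whereas model
checking takes linear time. We classify this overhead for every LTL
specification, and more generally for every $\omega$-regular one. Computing
the covered states is either possible in linear time, or equivalent to finding
the vertices on cycles of one fixed length in a layered graph, or equivalent
to answering a batch of reachability queries in an acyclic graph. The
equivalences are unconditional linear-time reductions, and the case that
applies can be computed from the specification. Without the next operator,
only the two extreme cases occur. The specification ``every request is
eventually granted'' is as hard as any. The classification holds for tree
coverage of all specifications. It holds for structure coverage, and hence for
finding the states with degree of responsibility~$1$, whenever the mutated
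proposition occurs with a single polarity.
\end{abstract}

\section{Introduction}

A \emph{model checker} decides whether a finite-state system satisfies a
temporal specification. A negative answer comes with a counterexample. A
positive answer is harder to interpret, since a weak specification is
satisfied by many faulty systems. \emph{Coverage estimation}
\cite{HKHZ99,CKV01} helps by identifying the states on which the answer
depends: a state is covered with respect to a proposition $q$ if flipping $q$
in that state falsifies the specification. Chockler, Halpern, and Kupferman
\cite{CHK03} explained coverage as counterfactual causality. In their terms,
the covered states are those with \emph{degree of responsibility}~$1$, the
single points of failure of the system.

If this analysis is to accompany every run of a model checker, it should cost
about as much as the run itself. For a fixed specification, a Kripke structure
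$K$ can be model checked in time $O(|K|)$. The naive coverage algorithm
repeats this once for each state. The mutants are almost identical, however,
and there are algorithms that share work among them
\cite{CKV01,CKKV01,CKP10}. In \cite{CHK03}, it is suggested that such sharing
should also speed up the computation of responsibility. To our knowledge, it
has not been known for which specifications the quadratic worst case can be
avoided, even for responsibility~$1$. We study this question for linear-time
specifications.

To see what the answer depends on, consider the fairness condition
$\G\F\req\rightarrow\G\F\grant$. Turning $\req$ on in a reachable state $w$
falsifies it iff $w$ lies on a cycle without grants. A single decomposition
into strongly connected components finds all such states. Now turn $\grant$
off instead. The question becomes whether $w$ is the \emph{only} granting
state on some cycle that contains a request. Strongly connected components no
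longer help, because they do not distinguish a return to $w$ from a tour
through many states that look like $w$. In the first case such a tour is as
good as a direct return, and in the second it is useless.

We show that this distinction, stated algebraically, accounts for the whole
complexity of coverage. The loops at a state have values in a finite semigroup
determined by the specification. A loop with value $s$ is \emph{regular} if
some loop at the same state has a value $t$ with $sts=s$. We find the values
of the regular loops at all states in linear time. Conversely, if a
specification depends on a loop that cannot be assembled from regular ones,
then we can hide an arbitrary cycle-detection problem in that loop. The
remaining question is how long such a loop can be.

This gives each specification a computable \emph{level}
$\lambda\in\{2,3,\ldots,\infty\}$, and its coverage problem is linear-time
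equivalent to a graph problem $\CYC_\lambda$ (Theorem~\ref{main}). At
level~$2$, coverage takes linear time. At a finite level $\lambda\ge3$, it
takes time $O(|K|^{2-1/\lceil\lambda/2\rceil})$ and is at least as hard as
triangle detection. At level $\infty$, the quadratic exponent of the naive
algorithm is optimal under the $k$-Cycle Hypothesis \cite{AHRVW19}. The
running example of \cite{CHK03}, $AG(\req\rightarrow AF\grant)$, is equivalent
to the problem at this top level. Hardness hypotheses serve only to interpret
the classification, whose proof uses none.

Conditional lower bounds for polynomial-time verification problems appear,
for example, in \cite{CDHL16}. Closest in spirit to our result are the
trichotomy for regular simple path queries of Bagan, Bonifati, and Groz
\cite{BBG13}, which separates polynomial time from NP-hardness, and the
fine-grained study of regular path queries by Casel and Schmid \cite{CS21}.
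The use of short cycles to show that reachability queries are hard is standard
(see \cite{AMV17}). The semigroup facts that we need belong to the classical
theory of Green's relations (see \cite{PP04}); we prove them directly.

\section{Definitions and Notations}

In this section, we recall two definitions of coverage and introduce the graph
problems against which we measure them.

\subsection{Coverage}

A \emph{Kripke structure} $K=\langle AP,W,R,\win,L\rangle$ has a finite set
$W$ of states, a total transition relation $R$, an initial state $\win$, and a
labeling $L:W\to\Sigma$, where $\Sigma=2^{AP}$. Its size is $|K|=|W|+|R|$.
Paths may repeat states. The \emph{label} of a finite path $v_0,\ldots,v_r$ is
$L(v_0)\cdots L(v_{r-1})$. We omit the last state so that labels concatenate.
The path is a \emph{loop at $w$} if $r\ge1$ and $v_0=v_r=w$. The label of an
infinite path is the sequence of labels of all its states.

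A \emph{specification} is an $\omega$-regular language
$P\subseteq\Sigma^\omega$, such as the set of models of an LTL formula.
Infinite words outside $P$ are \emph{bad}. The structure $K$ \emph{satisfies}
$P$ if no infinite path from $\win$ has a bad label.

\begin{definition}[Coverage \cite{CKV01,CKKV01}]
Suppose that $K$ satisfies $P$, and let $q\in AP$. A state $w$ is
\emph{structure covered} if the structure obtained by flipping $q$ in $w$ does
not satisfy $P$. It is \emph{tree covered} if the label of some infinite path
from $\win$ becomes bad when $q$ is flipped at some of the path's visits
to~$w$.
\end{definition}

Structure coverage models a permanent fault and is the definition used in
\cite{CHK03}. Tree coverage models an intermittent fault. We call $P$
\emph{unate in $q$} if it is closed under turning $q$ on at any set of
positions, or closed under turning $q$ off at any set of positions. Every LTL
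formula in which all occurrences of $q$ have the same polarity is unate in
$q$.

\begin{proposition}\label{unate}
If $P$ is unate in $q$, then structure coverage and tree coverage coincide.
\end{proposition}

\begin{proof}
Structure coverage always implies tree coverage. For the converse, suppose
that $P$ is closed under turning $q$ on; the other case is dual. If flipping
some visits to $w$ produces a bad word, then these flips turn $q$ off.
Flipping the remaining visits turns $q$ off at more positions, so the word
stays bad.
\end{proof}

From now on, ``covered'' means tree covered. The problem $\COV(P,q)$ is to
list the covered states of a given structure that satisfies $P$. Both $P$ and
$q$ are fixed, and constants may depend on them.

\subsection{Cycle problems}

We write $A\le B$ if a deterministic word RAM solves $A$ in linear time with a
constant number of calls to $B$ on instances of linear size. We write
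$A\equiv B$ if $A\le B$ and $B\le A$.

A directed graph is \emph{$\ell$-layered} if its vertices are partitioned into
$V_0,\ldots,V_{\ell-1}$ and every edge leads from some $V_i$ to
$V_{(i+1)\bmod\ell}$. For an integer $\ell\ge2$, the problem $\CYC_\ell$ is to
list the vertices of $V_0$ that lie on a cycle of length $\ell$ in such a
graph. In the problem $\CYC_\infty$, we are given a directed acyclic graph and
a list of pairs $(v_i,v'_i)$, and must list the indices $i$ for which $v_i$
reaches $v'_i$. In other words, we ask which of the edges $(v'_i,v_i)$ would
close a cycle if added alone. The size $m$ of an instance counts vertices,
edges, and pairs.

The \emph{$k$-Cycle Hypothesis} \cite{AHRVW19} says that for every
$\varepsilon>0$ there is a $k$ such that no randomized algorithm detects
directed cycles of length $k$ in time $O(m^{2-\varepsilon})$. The following
facts are standard.

\begin{proposition}\label{chain}
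\begin{enumerate}
\item[(a)] $\CYC_2\le\CYC_3\le\cdots\le\CYC_\infty$.
\item[(b)] For finite $\ell$, $\CYC_\ell$ can be solved in time
$O(m^{2-1/\lceil\ell/2\rceil})$. In particular, $\CYC_2$ takes linear time.
\item[(c)] Triangle detection reduces to $\CYC_3$. Under the $k$-Cycle
Hypothesis, $\CYC_\infty$ has no $O(m^{2-\varepsilon})$ algorithm for any
$\varepsilon>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), subdividing the edges that leave $V_0$ adds a layer without changing
the answer. Splitting each vertex of $V_0$ into a source and a sink gives an
instance of $\CYC_\infty$.

Part (b) is the method of \cite{AYZ97}. Let $\Delta=m^{1/\lceil\ell/2\rceil}$.
The cycles through each of the $O(m/\Delta)$ vertices of degree above $\Delta$
are handled by a forward and a backward search. After removing these vertices,
list the $O(m\Delta^{\lceil\ell/2\rceil-1})$ paths from $V_0$ to the middle
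layer and from the middle layer to $V_0$, and match their endpoints by bucket
sorting.

For (c), use three copies of the vertex set to detect triangles. To detect a
$k$-cycle, assign the vertices to $k$ layers at random. A given $k$-cycle
survives with probability at least $k^{-k}$, and (a) applies.
\end{proof}

\section{Coverage, Loops, and Semigroups}

In this section, we show that coverage of a state depends on a bounded amount
of information about its surroundings. The level of a specification measures
how much of that information is needed.

\subsection{Coverage in terms of loops}

For $u,v\in\Sigma^+$, write $u\approx v$ if, for all $x,x'\in\Sigma^*$ and
$z\in\Sigma^+$,
\[
xux'z^\omega\in P\Leftrightarrow xvx'z^\omega\in P
\quad\text{and}\quad
x(ux')^\omega\in P\Leftrightarrow x(vx')^\omega\in P.
\]
This is Arnold's syntactic congruence \cite{Arn85,PP04}. It has finite index,
can be computed from an automaton for $P$, and satisfies
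\begin{equation}\label{subst}
\text{if $u_i\approx v_i$ for all $i$, then }
u_0u_1\cdots\in P\Leftrightarrow v_0v_1\cdots\in P.
\end{equation}

For a nonempty finite or infinite word $u$, let $\bar u$ be $u$ with $q$
flipped in its first letter. Identify $u,v\in\Sigma^+$ if they have the same
first letter, $u\approx v$, and $\bar u\approx\bar v$. Since
$\overline{uv}=\bar uv$, this is again a congruence of finite index. Let
$h:\Sigma^+\to S$ be the morphism onto its quotient semigroup. We call $h(u)$
the \emph{value} of $u$, and of any path labeled $u$. We write $S^1$ for $S$
with a new identity $1$ adjoined, and give the empty word the value~$1$.

Two infinite words $y,y'$ have the same \emph{type}, written
$\tau(y)=\tau(y')$, if they have the same first letter and, for all
$x\in\Sigma^*$,
\[
xy\in P\Leftrightarrow xy'\in P
\quad\text{and}\quad
x\bar y\in P\Leftrightarrow x\bar y'\in P.
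\]
The language $P$ has finitely many residuals, all $\omega$-regular. Hence the
set $T$ of types is finite, and the words of each type form an
$\omega$-regular language. In particular, each type has an ultimately periodic
representative. By (\ref{subst}), the rule $h(u)\tau(y)=\tau(uy)$ defines an
action of $S$ on $T$.

The \emph{profile} of a state $w$ is the triple $(X_w,C_w,Y_w)$, where $X_w$
is the set of values of paths from $\win$ to $w$, $C_w$ is the set of values
of loops at $w$, and $Y_w$ is the set of types of infinite paths from $w$.

\begin{definition}
Let $X\subseteq S^1$, $C\subseteq S$, and $Y\subseteq T$. The triple $(X,C,Y)$
is \emph{violating} if there is a bad word of the form
\begin{equation}\label{forms}
x\,\bar u_1\cdots\bar u_r\,\bar y\quad(r\ge0)
\qquad\text{or}\qquad x\,\bar u_1\bar u_2\cdots,
\end{equation}
where $h(x)\in X$, $h(u_i)\in C$ for all $i$, and $\tau(y)\in Y$. It is
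\emph{admissible} if the following conditions hold.
\begin{description}
\item[A1.] $X$ and $Y$ are nonempty, $1\notin X$, and $C$ is a possibly empty
subsemigroup of $S$. All words with value in $X$ have the same first letter.
All words with value in $C$ or type in $Y$ have the same first letter.
\item[A2.] $XC\subseteq X$, $CY\subseteq Y$, and $\tau(u_1u_2\cdots)\in Y$
whenever $h(u_i)\in C$ for all $i$.
\item[A3.] No word $xy$ with $h(x)\in X$ and $\tau(y)\in Y$ is bad.
\end{description}
\end{definition}

Both properties are decidable, by finite checks and emptiness tests for
$\omega$-regular languages. Enlarging $C$ keeps a triple violating.

\begin{lemma}\label{profile}
Suppose that $K$ satisfies $P$.
\begin{enumerate}
\item[(a)] A state is covered iff its profile is violating.
\item[(b)] Every reachable state other than $\win$ has an admissible profile.
\item[(c)] All the sets $X_w$ and $Y_w$ can be computed in total time
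$O(|K|)$. For a single state $w$, so can $C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is covered, cut the witnessing path at the flipped visits. There is at
least one such visit, since $K$ satisfies $P$, so we obtain a bad word of the
form (\ref{forms}). Conversely, given such a word, replace $x$, the $u_i$, and
$y$ by labels of actual paths with the same values and type. By (\ref{subst})
and the definition of types, the word stays bad, and it now witnesses that $w$
is covered. This proves (a). Part (b) follows by concatenating paths.

For (c), let $K\times S^1$ be the graph with an edge
$(v,s)\to(v',s\,h(L(v)))$ for each $(v,v')\in R$ and $s\in S^1$. One search
from $(\win,1)$ finds all the sets $X_w$, and one search from $(w,1)$ finds
$C_w$. For each type, the states with a path of that type are found by the
usual linear-time nonemptiness computation on the product of $K$ with a fixed
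B\"uchi automaton.
\end{proof}

\subsection{The level of a specification}

By Lemma~\ref{profile}, the only expensive part of coverage is finding the
semigroups $C_w$. We now single out the part of each that will turn out to be
cheaper.

An element $s$ of a semigroup $C$ is \emph{regular in $C$} if $sts=s$ for some
$t\in C$. For $s\in S$, let $\len(s)$ be the supremum of the lengths of the
words with value $s$. For a subsemigroup $C$ of $S$ and an integer $\ell\ge2$,
let $\core_\ell(C)$ be the subsemigroup generated by
\[
\{s\in C:\ s\text{ is regular in }C,\text{ or }\len(s)\le\ell\}.
\]
Note that $C'\subseteq C$ implies $\core_\ell(C')\subseteq\core_\ell(C)$.

\begin{definition}[Level]\label{level}
The \emph{level} $\lambda(P,q)$ is the least integer $\ell\ge2$ such that, for
every admissible violating triple $(X,C,Y)$, the triple $(X,\core_\ell(C),Y)$
is violating. If there is no such integer, the level is $\infty$.
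\end{definition}

A word longer than $|S|$ has two nonempty prefixes with the same value, and
the factor between them can be repeated without changing the value of the
word. Thus, $\len(s)$ is either at most $|S|$ or infinite, and
$\core_\ell=\core_{|S|}$ for all $\ell\ge|S|$. Each $\len(s)$ is computable
from the regular language $h^{-1}(s)$, and there are finitely many triples.
The level is therefore computable.

\begin{example}\label{fair}
The formula $\G\F\req\rightarrow\G\F\grant$ has level~$2$ with respect to
$\req$. Consider a bad word (\ref{forms}) for an admissible triple. It has
infinitely many requests and finitely many grants. By A2 and A3, it is not bad
without its flips. So it has infinitely many flips, they turn $\req$ on, and
some loop $u_i$ contains no grant. Some power $u$ of $u_i$ has an idempotent,
and hence regular, value. The word $x\bar u\bar u\cdots$ is bad.
\end{example}

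\section{Computing the Set of Covered States}

In this section, we show that the level determines the complexity of coverage.
We first state the classification and its consequences, and then give the
algorithm for finite levels.

\subsection{The general case}

\begin{theorem}\label{main}
For every $\omega$-regular specification $P$ and atomic proposition $q$,
\[
\COV(P,q)\ \equiv\ \CYC_{\lambda(P,q)}.
\]
If $P$ is unate in $q$, the same equivalence holds for listing the structure
covered states, that is, the states whose degree of $q$-responsibility is~$1$.
\end{theorem}

The upper bound at level $\infty$ is easy. For $s\in S$, we have $s\in C_w$
iff $(w,1)$ reaches $(w,s)$ in $K\times S^1$. After strongly connected
components are contracted, these $O(|W|)$ questions form one instance of
$\CYC_\infty$. We then look up each profile in a fixed table of violating
triples. The upper bound at finite levels is Theorem~\ref{upper} below, and
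the lower bound is proved in Appendix~\ref{app}. The last assertion follows
from Proposition~\ref{unate}.

Together with Proposition~\ref{chain}, the theorem gives a trichotomy.

\begin{corollary}
Let $\lambda=\lambda(P,q)$.
\begin{enumerate}
\item[(a)] If $\lambda=2$, then $\COV(P,q)$ can be solved in time $O(|K|)$.
\item[(b)] If $3\le\lambda<\infty$, then it can be solved in time
$O(|K|^{2-1/\lceil\lambda/2\rceil})$, and it is at least as hard as triangle
detection.
\item[(c)] If $\lambda=\infty$, then, under the $k$-Cycle Hypothesis, it
cannot be solved in time $O(|K|^{2-\varepsilon})$ for any $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{corollary}
An LTL formula without the next operator has level $2$ or $\infty$ with
respect to each atomic proposition.
\end{corollary}

\begin{proof}
Such a formula is invariant under stuttering, so $a\approx aa$ for every
letter $a$. Repeating the last letter of a word of length at least~$2$
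therefore preserves its value. Thus, $\len(s)\in\{1,\infty\}$ for all $s$, and
$\core_\ell=\core_2$ for all $\ell$.
\end{proof}

The next two examples show that every problem $\CYC_\ell$ arises from a
familiar specification. Both specifications are unate in $\grant$.

\begin{example}[Response]
Let $P$ be $\G(\req\rightarrow\F\grant)$, which is the linear-time form of
$AG(\req\rightarrow AF\grant)$. Given an instance of $\CYC_\infty$, label its
vertices $\{\req\}$. For each pair, add a state $w_i$ labeled $\{\grant\}$,
with edges $v'_i\to w_i\to v_i$. Add an initial state labeled $\{\grant\}$,
with edges to and from all other states. Every cycle contains a grant, so the
structure satisfies $P$. Flipping $\grant$ in $w_i$ creates a cycle without
grants iff $v_i$ reaches $v'_i$, and such a cycle contains a request. Hence
$\COV(P,\grant)\equiv\CYC_\infty$. In particular, \emph{every} problem
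$\COV(P',q)$ reduces in linear time to this one.
\end{example}

\begin{example}[Deadlines]
For $\ell\ge2$, let $P_\ell$ be $\G\bigvee_{i=0}^{2\ell-1}\X^i\grant$, which
requires a grant in every window of $2\ell$ steps. We claim that
$\COV(P_\ell,\grant)\equiv\CYC_\ell$.

Given an $\ell$-layered graph, let $\grant$ hold exactly in $V_0$, and add an
initial state as above. The structure satisfies $P_\ell$. After $w\in V_0$ is
flipped, a path without grants that visits $w$ at most once has at most
$2\ell-1$ states. So $w$ is covered iff it lies on an $\ell$-cycle of the
given graph.

Conversely, in any structure, a bad window with two flips contains a loop at
$w$ whose other states have no grant. If this loop is longer than $\ell$, then
going around it twice and flipping only the middle visit already gives a bad
window. Thus, a reachable granting state $w$ is covered iff a single flip
suffices, or it has such a loop of length at most $\ell$. The first condition
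depends only on $X_w$ and $Y_w$, and the second reduces to $\CYC_\ell$.
\end{example}

\subsection{Tractable special cases}

We now show how to find regular loops. Suppose that $z=\alpha z\beta$ in a
finite monoid, and choose $k\ge1$ such that all $k$th powers are idempotent.
Iterating gives $z=\alpha^kz\beta^k$, and therefore
\begin{equation}\label{stable}
z=\alpha^kz=z\beta^k.
\end{equation}

\begin{lemma}\label{regular}
In time $O(|K|)$, one can compute for every state $w$ a set $E_w\subseteq C_w$
that contains all the elements that are regular in $C_w$.
\end{lemma}

\begin{proof}
As in a bimachine, we keep track of a value for the past and a value for the
future. Let $H$ be the graph on $W\times S\times S$ with an edge
\[
(v,\ e,\ \sigma f)\ \longrightarrow\ (v',\ e\sigma,\ f),
\qquad\text{where }\sigma=h(L(v)),
\]
for each $(v,v')\in R$ and $e,f\in S$. A nonempty path from $(v,e,f)$ to
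$(v',e',f')$ projects to a path of $K$ whose value $z$ satisfies $e'=ez$ and
$f=zf'$. Conversely, every nonempty path of $K$ from $v$ to $v'$ whose value
satisfies these two equations lifts to such a path.

Put $s$ in $E_w$ if there is a $t\in S$ with $sts=s$ such that
\begin{enumerate}
\item the vertices $(w,st,s)$ and $(w,s,ts)$ lie in the same strongly
connected component of $H$, and
\item this component contains a nonempty path whose value lies in $S^1sS^1$.
\end{enumerate}
The graph $H$ has size $O(|K|)$, so its components can be found in linear
time. To test the second condition, delete the edges between components, take
the product with $S^1$, and search simultaneously from all vertices whose last
coordinate is~$1$. This finds the values of the paths inside every component.

Suppose that $s$ is regular in $C_w$, with $t\in C_w$ and $sts=s$. A loop with
value $s$ lifts to a path from $(w,st,s)$ to $(w,s,ts)$, and a loop with value
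$t$ lifts to a path back. Both conditions hold, so $s\in E_w$.

Now suppose that $s\in E_w$, with witness $t$. By strong connectivity, there
is a path from $(w,st,s)$ to $(w,s,ts)$ that includes the path given by the
second condition. It projects to a loop at $w$ whose value $z\in C_w$
satisfies
\[
stz=s,\qquad zts=s,\qquad z=\alpha s\beta
\]
for some $\alpha,\beta\in S^1$. The last two equations give
$z=\alpha z(ts\beta)$. By (\ref{stable}),
\[
z=z(ts\beta)^k=s\delta,\qquad\text{where }\delta=\beta(ts\beta)^{k-1}.
\]
Hence $s=stz=sts\delta=s\delta=z$, and $s\in C_w$.
\end{proof}

\begin{theorem}\label{upper}
If $\lambda(P,q)=\ell<\infty$, then $\COV(P,q)\le\CYC_\ell$.
\end{theorem}

\begin{proof}
Unreachable states are not covered. By Lemma~\ref{profile}, in linear time we
can compute all the sets $X_w$ and $Y_w$ and decide whether $\win$ is covered.
We also compute the sets $E_w$ of Lemma~\ref{regular}.

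Next, we find the values of all loops of length at most $\ell$. Loops of
length~$1$ are found by inspection. For each word $a_0\cdots a_{j-1}$ with
$2\le j\le\ell$, form the $j$-layered graph whose $i$th layer is a copy of the
states labeled $a_i$, with the edges inherited from $K$. A call to $\CYC_j$
finds the states that have a loop with this label. There are constantly many
such words, and $\CYC_j\le\CYC_\ell$.

Let $B_w$ be the semigroup generated by $E_w$ and the values of these short
loops at $w$. Then $\core_\ell(C_w)\subseteq B_w\subseteq C_w$. For reachable
$w\ne\win$, the profile is admissible, so by Definition~\ref{level} it is
violating iff $(X_w,B_w,Y_w)$ is. This takes constant time per state to test.
\end{proof}

\begin{remark}
The method also classifies a problem about graph databases. Fix a regular
language $Q\subseteq\Sigma^+$, and ask for the vertices of a labeled graph
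that have a loop with label in $Q$. Take $h$ to be the syntactic morphism of
$Q$, refined by the first letter. Drop $X$ and $Y$, and call $C$ violating if
it meets $h(Q)$. The proofs of both bounds then show that this problem, too,
is equivalent to $\CYC_\lambda$ for a computable $\lambda$.
\end{remark}

\section{Conclusion}

We have shown that the coverage problems of linear-time specifications form a
single chain under linear-time reductions, and that the place of a
specification in this chain can be computed. At the bottom, finding all
covered states costs a constant factor more than model checking, although the
constant can be large. At the top, where the most common liveness
specification lies, any polynomial improvement on the quadratic bound would
refute the $k$-Cycle Hypothesis.

We have not proved that the chain is strict; that would require unconditional
superlinear lower bounds for the cycle problems. We have also not classified
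structure coverage when $q$ occurs with both polarities, branching-time
specifications beyond those expressible as $\omega$-regular path properties,
or degrees of responsibility below~$1$. In the first of these, a witness may
have to avoid the mutated state between the visits that it uses. This leads to
directed reachability under several failures, on which there has been recent
progress \cite{ASW26}.

\appendix

\section{Proof of the Lower Bound in Theorem~\ref{main}}\label{app}

The reduction joins many states with the same label through an instance of a
cycle problem. A loop at one of these states may cross the instance several
times, visiting the others on its way. We need such loops to be harmless. The
following lemma supplies values for which they are.

\begin{lemma}\label{gap}
Let $C$ be a finite semigroup, and let $E$ be a proper subsemigroup that
contains all the elements that are regular in $C$. Then there is a nonempty
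set $N\subseteq C\setminus E$ such that
\begin{enumerate}
\item[(a)] $D=C\setminus N$ is a subsemigroup, and
\item[(b)] every product of elements of $C$ with at least two factors from $N$
lies in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s\preceq t$ if $s\in C^1tC^1$. This is a preorder. Choose $s_0$ maximal
in $C\setminus E$, and let
\[
N=\{s\in C\setminus E:\ s\preceq s_0\preceq s\}.
\]
For (a), suppose that $d_1d_2\in N$. Since $E$ is a subsemigroup, some $d_i$
is outside $E$. We have $s_0\preceq d_1d_2\preceq d_i$, so $d_i\in N$ by
maximality.

For (b), suppose that a product $p=c_0sc_1s'c_2$ lies in $N$, where
$s,s'\in N$ and $c_0,c_1,c_2\in C^1$. Since $s\preceq p$ and $s'\preceq s$, we
can write $s=\alpha s\beta s\gamma$ with $\alpha,\beta,\gamma\in C^1$. By
(\ref{stable}),
\[
s=s(\beta s\gamma)^k=(s\beta)\,s\,\delta,
\qquad\text{where }\delta=\gamma(\beta s\gamma)^{k-1}.
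\]
A second application of (\ref{stable}) gives $s=(s\beta)^ks$. Thus, $s=sts$
for some $t\in C^1$; if $t=1$, we may take $t=s$ instead. So $s$ is regular in
$C$, contradicting $s\notin E$.
\end{proof}

Let $\lambda=\lambda(P,q)$. We prove that $\CYC_\lambda\le\COV(P,q)$. This is
trivial for $\lambda=2$, since $\CYC_2$ takes linear time. Otherwise, let
$j=\lambda-1$ if $\lambda$ is finite, and $j=|S|$ if it is infinite. In both
cases $j\ge2$.

\paragraph{Choosing the loops.}
By Definition~\ref{level}, there is an admissible violating triple $(X,C_0,Y)$
such that $(X,\core_j(C_0),Y)$ is not violating. Let $C$ be a minimal
subsemigroup of $C_0$ for which $(X,C,Y)$ is violating. This triple is also
admissible. Since $\core_j(C)\subseteq\core_j(C_0)$, we have
$\core_j(C)\ne C$. Apply Lemma~\ref{gap} with $E=\core_j(C)$ to obtain $N$ and
$D$. By the minimality of $C$,
\begin{equation}\label{yesno}
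(X,C,Y)\text{ is violating, and }(X,D,Y)\text{ is not.}
\end{equation}
Since $N$ is disjoint from $\core_j(C)$, every $s\in N$ is the value of a word
longer than $j$.

\paragraph{The structure.}
Consider an instance of $\CYC_\lambda$ with $n\ge1$ \emph{queries}. These are
the vertices of $V_0$ if $\lambda$ is finite, and the pairs otherwise. A query
is \emph{positive} if it belongs to the output. Let $b$ be the common first
letter for $X$, and let $a$ be the common first letter for $C$ and $Y$. The
structure $K$ has an initial state $\win$ labeled $b$ and \emph{query states}
$w_1,\ldots,w_n$ labeled $a$.

To \emph{connect $v$ to $v'$ by a word $z$} means to add a chain of $|z|$ fresh
states from $v$ to $v'$, labeled by the letters of $z$, or a single edge if
$z$ is empty. The resulting path has label $L(v)z$. For each $i$, we do the
following.
\begin{enumerate}
\item For each value in $X$, fix a representative $bx$, and connect $\win$ to
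$w_i$ by $x$.
\item For each value in $D$, fix a representative $au$, and connect $w_i$ to
itself by $u$. We call these loops \emph{private}.
\item For each type in $Y$, fix an ultimately periodic representative $ay$.
Add an edge from $w_i$ to a fresh lasso whose only infinite path is labeled
$y$.
\end{enumerate}
Finally, for each $s\in N$, fix a word $u$ with $h(u)=s$ and $|u|>j$. Its
first letter is $a$. We use it to build a \emph{connector}, which shares only
the query states with the rest of $K$.

If $\lambda$ is finite, then $|u|\ge\lambda$. Subdivide the input graph to
obtain $|u|$ layers, as in Proposition~\ref{chain}(a). Label the successive
layers by the letters of $u$, and identify $V_0$ with the query states.

If $\lambda=\infty$, then $|u|>|S|$. We can therefore write $u=au_0u_1u_2$,
where $u_1$ is nonempty and $h(au_0)=h(au_0u_1)$. Replace each vertex of the
input graph by a chain of states labeled by the letters of $u_1$. Each edge of
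the input graph joins the last state of one chain to the first state of the
other. For each pair $(v_i,v'_i)$, connect $w_i$ by $u_0$ to the first state
of the chain of $v_i$, and connect the last state of the chain of $v'_i$ by
$u_2$ to $w_i$. A path that crosses this connector has a label $au_0u_1^ru_2$
with $r\ge1$, whose value is $s$.

In both cases, delete the internal states of the connector from which no query
state is reachable. The connector then has the following properties.
\begin{description}
\item[C1.] Its internal states form an acyclic graph.
\item[C2.] Every path that crosses it once, from a query state to a query
state, has value~$s$.
\item[C3.] There is such a path from $w_i$ to $w_i$ iff query $i$ is positive.
\end{description}
The transition relation of $K$ is total. The representatives do not depend on
the instance, so $K$ can be built in linear time.

\paragraph{The profiles.}
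Cut a nonempty path between query states at its visits to query states. Each
piece is either a private loop, with value in $D$, or a crossing of a
connector, with value in $N$. So the path has its value in $C$.

A path from $\win$ to $w_i$ begins with a chain from step~1, and hence has its
value in $XC^1\subseteq X$. Step~1 realizes every value in $X$, so
$X_{w_i}=X$. By C1, an infinite path from $w_i$ either visits query states
infinitely often or eventually enters a lasso. In both cases its type is in
$Y$, by A2. Step~3 realizes every type in $Y$, so $Y_{w_i}=Y$. Every infinite
path from $\win$ meets a query state, so A3 implies that $K$ satisfies $P$.

It remains to determine $C_{w_i}$. We know that
$D\subseteq C_{w_i}\subseteq C$. If query $i$ is positive, then C2 and C3 give
$N\subseteq C_{w_i}$, and thus $C_{w_i}=C$.

Suppose that query $i$ is not positive, and consider a loop at $w_i$. If it
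makes no crossing, then it is a product of private loops, and its value is in
$D$ by Lemma~\ref{gap}(a). It cannot make exactly one crossing: private loops
do not move between query states, so that crossing would lead from $w_i$ to
$w_i$, contrary to C3. If it makes at least two crossings, then its value is
in $D$ by Lemma~\ref{gap}(b). Thus, $C_{w_i}=D$.

By (\ref{yesno}) and Lemma~\ref{profile}(a), the state $w_i$ is covered iff
query $i$ is positive. One call to $\COV(P,q)$ therefore solves the instance.
\qed

\begin{thebibliography}{99}
\small

\bibitem{AMV17}
J.~Alman, M.~Mnich, and V.~Vassilevska Williams.
Dynamic parameterized problems and algorithms.
In \emph{ICALP}, 2017. arXiv:1707.00362.

\bibitem{AYZ97}
N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles.
\emph{Algorithmica} 17, 1997.

\bibitem{ASW26}
A.~Anand, T.~Saranurak, and B.~Wang.
Strong connectivity oracle for multiple failures via rooted flow-augmentation.
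arXiv:2611.10191, 2026.

\bibitem{AHRVW19}
B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein.
Algorithms and hardness for diameter in dynamic graphs.
In \emph{ICALP}, 2019. arXiv:1811.12527.

\bibitem{Arn85}
A.~Arnold.
A syntactic congruence for rational $\omega$-languages.
\emph{Theoretical Computer Science} 39, 1985.

\bibitem{BBG13}
G.~Bagan, A.~Bonifati, and B.~Groz.
A trichotomy for regular simple path queries on graphs.
In \emph{PODS}, 2013. arXiv:1212.6857.

\bibitem{CS21}
K.~Casel and M.~L. Schmid.
Fine-grained complexity of regular path queries.
In \emph{ICDT}, 2021. arXiv:2101.01945.

\bibitem{CDHL16}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer.
Model and objective separation with conditional lower bounds: disjunction is
harder than conjunction. In \emph{LICS}, 2016.

\bibitem{CHK03}
H.~Chockler, J.~Y. Halpern, and O.~Kupferman.
What causes a system to satisfy a specification?
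arXiv preprint, December 2003; \emph{ACM Transactions on Computational Logic}
9(3), 2008.

\bibitem{CKP10}
H.~Chockler, D.~Kroening, and M.~Purandare.
Coverage in interpolation-based model checking. In \emph{DAC}, 2010.

\bibitem{CKKV01}
H.~Chockler, O.~Kupferman, R.~P. Kurshan, and M.~Y. Vardi.
A practical approach to coverage in model checking. In \emph{CAV}, 2001.

\bibitem{CKV01}
H.~Chockler, O.~Kupferman, and M.~Y. Vardi.
Coverage metrics for temporal logic model checking. In \emph{TACAS}, 2001.

\bibitem{HKHZ99}
Y.~Hoskote, T.~Kam, P.-H. Ho, and X.~Zhao.
Coverage estimation for symbolic model checking. In \emph{DAC}, 1999.

\bibitem{PP04}
D.~Perrin and J.-\'E. Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\end{thebibliography}
\end{document}
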